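\documentclass[reprint,amsmath,amssymb,aps,pra]{revtex4-1}
\usepackage{amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\Lip}{\mathrm{Lip}}
\newcommand{\poly}{\mathrm{poly}}
\begin{document}
\title{Dynamic structure factor from Quantum Monte Carlo:\\ the Maximum Entropy line shape of a sharp excitation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how the Maximum Entropy method (MaxEnt) reconstructs a narrow peak of weight $Z$ and variance $s^2$, lying on a continuum of height $w$, when the error $\varepsilon$ of the imaginary-time data tends to zero. The data fix the spectrum up to an explicit local bandwidth $k$, proportional to $\ln(1/\varepsilon)$ at low temperature. We prove that every spectrum consistent with them has a peak of variance asymptotically at most $s^2+24\pi w/(Zk^3)$. MaxEnt attains this bound with a Gaussian line, both as a maximization and in the Metropolis-averaged form used for superfluid $^4$He. It also breaks the nearby continuum into spurious peaks, located by the roots of $\tan y=y$. A different inversion has no such artifacts, and reduces the error in the variance from order $k^{-3}$ to order $k^{-4}$, which is optimal.
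\end{abstract}
\maketitle

\section{Introduction}
Quantum Monte Carlo (QMC) simulations of Bose fluids yield very accurate correlation functions in imaginary time. Neutron scattering measures instead the dynamic structure factor, which in superfluid $^4$He consists of a narrow phonon-roton line and a broad continuum. To pass from the former to the latter one must invert a Laplace transform. The number of components that survive the noise grows only logarithmically with the precision \cite{epstein,trefethen}, so a regularization must choose among many acceptable spectra.

The most common choice is the Maximum Entropy method (MaxEnt) \cite{jarrell}. Its first application to helium gave lines that were too broad \cite{bc}, and schemes without an entropic prior were later proposed \cite{gift,ferre}. Kora and Boninsegni \cite{kb} returned to MaxEnt with better data. From their reconstructions they concluded that the entropy does not erase sharp features when the data are precise enough, and that it removes only spurious structure. They could not sharpen the maxon, and they pointed out how hard it is to predict the precision required.

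Several lines of work bear on these conclusions. In image restoration, Narayan and Nityananda \cite{nn} argued that the Shannon entropy gives Gaussian peaks, and described ripples around a peak on a plateau. Donoho {\it et al.} \cite{donoho} proved superresolution for objects with almost no background. For QMC data, Goulko {\it et al.} \cite{goulko} showed numerically that a peak width can be undetermined, and that changing it produces secondary features. Error formulas for MaxEnt have been derived by linearization \cite{gunnarsson,chuna}, and the conditioning of the discrete problem has been bounded \cite{hofmann}. Sampling methods have been related to generalized entropies \cite{beach,shao,ghanem}. Convex duality now provides certified bounds on spectral integrals for a given data set \cite{lawrence,abbott,mutzel}. To our knowledge, none of these works gives the width of the MaxEnt peak, or the size of its artifacts, as a function of the precision.

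In this paper we obtain both. A peak at energy $E$, of weight $Z$ and variance $s^2$, on a continuum $w(\omega)$, is reconstructed as a Gaussian of variance
\begin{equation}\label{main}
\sigma^2=s^2+\frac{24\pi\,w(E)}{Z k^3},
\end{equation}
where $k$ is the bandwidth of Eq.~(\ref{k}). This proves the first conclusion of Ref.~\onlinecite{kb} in a sharp form, because $\sigma$ is far below the linear resolution $1/k$. It also corrects the second. The MaxEnt line is the broadest that the data allow, and it is necessarily flanked by spurious peaks. We then give an inversion that removes both defects at the best possible rate. All results are analytical, and hold in the limit of small errors.

In Sec.~\ref{model} we specify the model and find what the data determine. In Sec.~\ref{me} we define the MaxEnt images and bound their entropy. The three theorems are in Sec.~\ref{res}, and Sec.~\ref{conc} contains our conclusions.

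\section{Model and QMC data}\label{model}
We fix the wave vector and set $\hbar=k_B=1$. A spectrum is a non-negative measure on a fixed window $[a,b]$, with $0<a<b$. For a signed measure $\nu$ let
\begin{equation}
F_\nu(\tau)=\int K\,d\nu,\qquad K=e^{-\omega\tau}+e^{-\omega(\beta-\tau)}.
\end{equation}
The data $\mathbf F$ refer to the times $\tau_l=l\,\delta\tau$, $0\le l\le L$, with $2L\delta\tau=\beta$. We write $\|\nu\|=\max_l|F_\nu(\tau_l)|$, and $|\nu|$ for the total variation. The misfit of a spectrum $S$ is
\[
\chi^2(S)=(\mathbf F-\mathbf F_S)^T\mathbf C^{-1}(\mathbf F-\mathbf F_S).
\]
Images are computed on $M$ channels of width $\delta\omega=(b-a)/M$ and centers $\omega_j$. An image $(S_j)$ stands for the measure $\delta\omega\sum_jS_j\delta_{\omega_j}$, or for its histogram when a density is needed.

Let $\varepsilon\to0$ be the error level and $\ell=\ln(1/\varepsilon)$. The symbol $\poly$ denotes a quantity bounded by a fixed power of $\ell$. We assume that the eigenvalues of $\mathbf C/\varepsilon^2$ and their inverses are $\poly$, and that
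\begin{equation}\label{hyp}
\begin{gathered}
\delta\tau\le\ell^{-3},\qquad \max(L,\ell^7)\le M=\poly,\\
\chi^2(S_*)\le M/\ell,
\end{gathered}
\end{equation}
where $S_*$ is the true spectrum. If $\mathbf C$ is the covariance of unbiased data, or its diagonal part, then $\chi^2(S_*)$ has mean $L+1$. The last condition therefore holds with probability tending to one when $M/(\ell L)\to\infty$. We call a spectrum a {\em fit} if $\chi^2(S)=\poly$. A fit has $\|S-S_*\|\le\varepsilon\,\poly$, and bounded total weight because $K(0,\omega)\ge1$.

We treat two regimes. Each has an angle $\theta$, a weight $r$ and an effective number of moments $n$.

(A) {\em Fixed temperature.} Here $\beta$ is constant, and
\[
\omega^2=b^2-(b^2-a^2)\sin^2\tfrac\theta2,\quad r=e^{-\beta\omega/2},\quad n=\frac{\ell}{2\ln\ell}.
\]

(B) {\em Low temperature.} Here $\beta\ge2\ell/a$, and
\[
\omega=b\,\mathrm{dn}(\mathsf K\theta/\pi),\quad r=1,\quad n=\ell/h,\quad h=\pi\mathsf K'/\mathsf K.
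\]
The Jacobi function has modulus $(1-a^2/b^2)^{1/2}$ and quarter periods $\mathsf K,\mathsf K'$.

In both cases $\omega(\theta)$ is smooth, even and $2\pi$-periodic. On $[0,\pi]$ it decreases from $b$ to $a$, with slope comparable to $\sin\theta$. The bandwidth at $E\in(a,b)$ is $k=n|d\theta/d\omega|_E$, that is,
\begin{equation}\label{k}
k=\frac{\ell}{\sqrt{(E^2-a^2)(b^2-E^2)}}\times
\begin{cases}E/\ln\ell&\text{(A)},\\ b/\mathsf K'&\text{(B)}.\end{cases}
\end{equation}
Thus $k$ and $n$ are of the same order.

The true spectrum is
\begin{equation}
S_*=ZP+w(\omega)\,d\omega .
\end{equation}
Here $Z>0$ and $E$ are fixed, and $w$ is a fixed, strictly positive Lipschitz function. We put $w_E=w(E)$ and $w_j=w(\omega_j)$. The line $P$ is a probability measure with mean $E$ and variance $s^2$, supported in $|\omega-E|\le n^{-5/4}$ (the unit of energy is fixed). It may depend on $\varepsilon$, and we assume that $v_0=\lim Zk^3s^2/w_E$ exists and is finite. The basic example is $P=\delta_E$. We denote by $J$ the smallest union of channels containing $|\omega-E|\le n^{-5/4}$.

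Below, $c$ and $C$ are positive constants, which may depend on a small parameter $\eta$ that is held fixed as $\varepsilon\to0$. The norm $\|f\|_\Lip$ is the supremum of $|f|$ plus its Lipschitz constant. We use the classical polynomial inequalities of Markov, Nikolskii, Jackson and Bernstein \cite{dl}.

The first lemma shows that the data amount to the first $n$ moments $c_j(\nu)=\int r\cos j\theta\,d\nu$.

\begin{lemma}\label{band}
For each $\eta\in(0,1)$ there is $\gamma>0$ such that, for small $\varepsilon$ and every $\nu$:

(i) $|c_j(\nu)|\le\varepsilon^\gamma(\|\nu\|/\varepsilon+|\nu|)$ for $j\le(1-\eta)n$;

(ii) if $c_j(\nu)=0$ for $j\le(1+\eta)n$, then $\|\nu\|\le\varepsilon^{1+\gamma}|\nu|$.
\end{lemma}
\begin{proof}
On each subinterval of $[0,\beta/2]$ of length $\min(1,\beta/2)$, $F_\nu$ is within $\varepsilon|\nu|$ of its Taylor polynomial of degree $\lceil\ell\rceil$. Markov's inequality and $\delta\tau\le\ell^{-3}$ then give
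\begin{equation}\label{sup}
\sup_{0\le\tau\le\beta/2}|F_\nu(\tau)|\le2\|\nu\|+3\varepsilon|\nu|.
\end{equation}

In regime (A), $K=2r\cosh t\omega$ with $t=\beta/2-\tau$. Truncating the Taylor series of $\cosh t\omega$ at degree $2m$ leaves an error of at most $\exp(-2m\ln m+O(m))$. The polynomials of degree $m$ in $\omega^2$ are spanned by $\cos j\theta$, $j\le m$, and $2n\ln n\sim\ell$. Taking $m=\lfloor(1+\eta)n\rfloor$ proves (ii).

For (i) take $m=\lceil n\rceil$. The coefficients of a polynomial of degree $2m$ are at most $C^m$ times its supremum on $|t|\le\beta/2$. Hence, for $j\le m$,
\[
\Big|\int r\omega^{2j}d\nu\Big|\le(2j)!\,C^n\big(\|\nu\|+\varepsilon^{1-o(1)}|\nu|\big).
\]
As a polynomial in $\omega^2$, $\cos j\theta$ has coefficients at most $C^j$. Since $C^n=\varepsilon^{-o(1)}$, and $(2j)!\le\varepsilon^{-1+\eta-o(1)}$ for $j\le(1-\eta)n$, (i) follows.

In regime (B), the strip $|{\rm Im}\,\theta|<h$ is mapped onto ${\rm Re}\,\omega>0$, where $|K|\le2$. The cosine coefficients of $K$ are thus at most $4e^{-jh}$, which gives (ii).

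Modulo $2\pi$ and $\theta\to-\theta$, the strip $|{\rm Im}\,\theta|<2h$ is mapped bijectively onto the Riemann sphere minus $[-b,-a]$. So $\cos j\theta$ is an analytic function of $\omega$ there. The line ${\rm Im}\,\theta=(1+\eta)h$ becomes a closed curve $\Gamma$ around $[-b,-a]$, lying in the open left half-plane. On and outside $\Gamma$ we have $|\cos j\theta|\le e^{(1+\eta)jh}$. For $z\in\Gamma$,
\[
\frac1{\omega-z}=\int_0^\infty e^{z\tau}e^{-\omega\tau}d\tau .
\]
Cauchy's formula for the exterior of $\Gamma$ now gives
\[
|c_j(\nu)|\le Ce^{(1+\eta)jh}\sup_{\tau\ge0}\Big|\int e^{-\omega\tau}d\nu\Big|.
\]
The supremum is at most $2\|\nu\|+4\varepsilon|\nu|$, by Eq.~(\ref{sup}) and $e^{-a\beta/2}\le\varepsilon$. For $j\le(1-\eta)n$ the prefactor is at most $C\varepsilon^{-1+\eta^2}$.
\end{proof}

Approximating $f/r$ by a cosine polynomial of degree at most $n/2$ (Jackson's theorem), we obtain for every fit
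\begin{equation}\label{lip}
\int f\,d(S-S_*)=O(\|f\|_\Lip/n).
\end{equation}

To examine the peak we use the coordinate $x=n(\theta_E-\theta)$, which equals $k(\omega-E)$ to first order. Let $\nu^\flat$ be the image on the $x$ axis of the measure $(k/w_E)(r/r_E)\,\nu$. The continuum $w^\flat$ has a bounded density, equal to 1 at $x=0$, with Lipschitz constant $O(1/n)$. For smooth $g$, Taylor's formula in $\omega$ gives
\begin{equation}\label{peak}
\int g\,d(ZP)^\flat=Ng(0)+\frac{Zk^3s^2}{2w_E}g''(0)+o(1),
\end{equation}
where $N=Zk/w_E$. The same holds for any probability measure on $J$ with mean $E$ and variance $s^2=O(n^{-3})$. It is unaffected by an extra smooth factor in $\omega$ that equals 1 at $E$.

Call $g$ a {\em test function} if $|g|\le C/(1+x^2)$ and its Fourier transform is supported in a compact subset of $(-1,1)$. For any $g$ with this decay, define
\[
g^\sharp(\theta)=\sum_{\pm}\sum_{m\in\mathbb Z}g\big(n(\theta_E\pm\theta+2\pi m)\big).
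\]
On $[0,\pi]$ this equals $g(x)+O(n^{-2})$. If $g$ is a test function, Poisson summation shows that $g^\sharp$ is a cosine polynomial with bounded coefficients and degree at most $(1-\eta)n$, for some $\eta>0$. By Lemma~\ref{band}(i), every fit satisfies
\begin{equation}\label{test}
\int g\,d(S-S_*)^\flat=O(1/n).
\end{equation}
This is uniform over translates of $g$ centered in a compact subset of $(a,b)$. Together with Eq.~(\ref{peak}), it gives
\begin{equation}\label{master}
\int g\,dS^\flat=Ng(0)+\frac{v_0}2g''(0)+\int g\,dx+o(1).
\end{equation}

Let $\mathsf j_p$ be the spherical Bessel functions. The test function $\mathsf j_1(x/4)^2+\mathsf j_2(x/4)^2$ is comparable to $x^2/(1+x^4)$, because the positive zeros of $\mathsf j_1$ and $\mathsf j_2$ interlace. Hence
\begin{equation}\label{apriori}
\int\frac{x^2}{1+x^4}\,dS^\flat\le C.
\end{equation}
The test function $\mathsf j_0(x/4)^2$ differs from the indicator of $J$ by at most $Cn^{1/2}x^2/(1+x^4)$. So $S^\flat(J)=N+O(n^{1/2})$, and every fit has
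\begin{equation}\label{mass}
S(J)=Z+O(n^{-1/2}).
\end{equation}

We also need perturbations that the data cannot detect. Let $\psi$ be an even Schwartz function with $\hat\psi\ge0$, $\hat\psi(t)=1$ for $|t|\le1+2\eta$, and $\hat\psi(t)=0$ for $|t|\ge1+3\eta$. Put $\zeta=\sin^4\theta/\sin^4\theta_E$.

\begin{lemma}\label{comp}
Let $D$ be a signed measure of bounded variation supported in a fixed compact subset of $(a,b)$, and let $U=D^\flat/\zeta$. Suppose that $U*\psi$ and its derivative are bounded by $\lambda/(1+x^2)$, with $\lambda=O(1)$. Define the density $R$ by $R^\flat=\zeta\,(U*\psi)^\sharp dx$. Then
\begin{gather*}
\|D-R\|=O(\varepsilon^{1+\gamma}),\qquad\sup|R|=O(\lambda),\\
\int|R|\,d\omega=O(\lambda/n),\qquad\|R\|_\Lip=O(n\lambda).
\end{gather*}
\end{lemma}
\begin{proof}
For $j\le(1+\eta)n$, the function $\zeta\cos j\theta$ contains only frequencies of modulus at most $1+2\eta$ in $x$. It therefore has the same integral against $U$ and $U*\psi$. It is also even and periodic in $\theta$, so $c_j(D-R)=0$ and Lemma~\ref{band}(ii) applies. The other bounds follow from
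\[
R=w_E\,\frac{r_E}{r}\,\frac{\omega'(\theta_E)}{\omega'(\theta)}\,\zeta\,(U*\psi)^\sharp,
\]
since $\zeta/\omega'$ vanishes like $\sin^3\theta$ at the endpoints.
\end{proof}

\section{MaxEnt inversion}\label{me}
Let $H(S)=\sum_jf_j\ln(Mf_j)$, with $f_j=S_j/\sum_iS_i$, be minus the entropy. Note that $0\le H\le\ln M$. As in Refs.~\onlinecite{bc,kb}, an image has weight
\begin{equation}\label{weight}
\rho(S)\,\exp\big[-\chi^2(S)/2-\alpha H(S)\big].
\end{equation}
The factor $\rho\le1$ is a Gaussian of fixed width that enforces the $f$-sum rule, which we assume $S_*$ to obey. By Eq.~(\ref{lip}), $\rho=1-o(1)$ on fits. We consider two estimates.

The {\em mode} maximizes Eq.~(\ref{weight}), for any $\alpha=\poly$ such that $\alpha/(1+\chi^2(S_*))\to\infty$.

The {\em mean} is the quantity computed by the Metropolis walk of Ref.~\onlinecite{kb}. It is the average of $S$ with weight (\ref{weight}) times $\alpha^{M/2}p(\alpha)\,d\alpha\,dS_1\cdots dS_M$. We take $p=1$ or $p=1/\alpha$, and $0<\alpha\le M$. Some upper cutoff is necessary. Without it, the integral over $\alpha$ gives a power of $H$ that is not integrable near flat images.

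We shall compare both estimates with a trial image whose peak is as broad as possible. Its construction uses a quadrature formula with Bessel nodes, of the kind studied in Refs.~\onlinecite{fo,bf}. Let $y_p=-y_{-p}$, $p\ne0$, be the nonzero roots of $\tan y=y$, so that $y_1\approx4.493$. Set
\begin{equation}\label{nodes}
x_p=2y_p,\qquad m_p=2\pi(1+y_p^{-2}).
\end{equation}
If $f$ is entire and $|f(z)|\le Ce^{|{\rm Im}\,z|}/(1+|z|^2)$, then
\begin{equation}\label{quad}
\int f\,dx=\frac{18\pi}5f(0)+12\pi f''(0)+\sum_{p\ne0}m_pf(x_p).
\end{equation}
To verify this, let
\[
u(y)=\frac{\cos y+y\sin y}{\sin y-y\cos y}.
\]
Its poles are the zeros of $\mathsf j_1$, which are real. The residue at $y_p$ is $1+y_p^{-2}$, and $u=3/y^3+9/(5y)+O(y)$ at the origin. On the circles $|y|=\pi m$ with large integer $m$, we have $u=\mp i+O(e^{-2|{\rm Im}\,y|})$ in the upper and lower halves respectively. The integral of $f(2y)u(y)$ around these circles thus tends to $2i\int f(2y)\,dy$, and the residue theorem gives Eq.~(\ref{quad}).

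We write $G_\sigma$ for the normal density with mean $E$ and variance $\sigma^2$.

\begin{lemma}\label{trial}
For small $\eta>0$ let $B=1+4\eta$ and
\[
\sigma_\eta^2=s^2+(1-\eta)B^{-3}\,\frac{24\pi w_E}{Zk^3}.
\]
There is an image $Y$ with $c\le Y_j\le Cn^{3/2}$ and $\|Y-S_*\|=O(\varepsilon^{1+\gamma})$, such that
\begin{equation}\label{Y}
\int|Y-w-ZG_{\sigma_\eta}|\,d\omega=O(1/n).
\end{equation}
\end{lemma}
\begin{proof}
Choose an even Schwartz function $W$ with $0\le W\le1$, $W(0)=1$, and $\hat W$ supported in $[-\eta,\eta]$. On the $x$ axis define
\[
V=(1-\eta)\Big[A\delta_0+\sum_{p\ne0}\frac{m_p}BW\Big(\frac{x_p}B\Big)\delta_{x_p/B}-W\,dx\Big],
\]
with $A=18\pi/(5B)+12\pi W''(0)/B^3$. Since $|W''(0)|\le\eta^2$, we have $A>0$. Applying Eq.~(\ref{quad}) to $W(x/B)e^{-itx/B}$ gives
\begin{equation}\label{Vhat}
\hat V(t)=12\pi(1-\eta)B^{-3}t^2,\qquad|t|\le1+3\eta.
\end{equation}

Restrict $V$ to $|x|\le n^{1/2}$, and spread each atom uniformly over a centered interval of length $n^{-1/2}$. Call the result $V_n$. Then $\hat V_n\to\hat V$ in $C^2$ on compact sets. Define $D_1$ by $D_1^\flat=\zeta V_n$. Its density lies between $-(1-\eta+o(1))w$ and $Cn^{1/2}$, and $|D_1|=O(1/n)$.

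Let $G$ be $G_{\sigma_\eta}$ restricted to $|\omega-E|\le n^{-5/4}$ and renormalized; this changes it by less than any power of $1/n$. Put $D=Z(G-P)+D_1$ and $U=D^\flat/\zeta$. Apply Eq.~(\ref{peak}) to $G$ and $P$, with $g=x^me^{-itx}$ and $m=0,1,2$. It shows that the contribution of $Z(G-P)$ to $\hat U$ tends in $C^2$ to minus the right side of Eq.~(\ref{Vhat}). Hence $\hat U\to0$ in $C^2$ on the support of $\hat\psi$, and Lemma~\ref{comp} applies with $\lambda=o(1)$. The density
\[
S_*+D-R=w+ZG+D_1-R
\]
has all the required properties, except that it is not on the grid.

Since $|K|\le2$ for ${\rm Re}\,\omega>0$, Bernstein's theorem approximates $K(\tau,\cdot)$ within $\varepsilon^2$, uniformly in $\tau$, by polynomials in $\omega$ of a degree $d=O(\ell)$. Let $\|f\|_2^2=\delta\omega\sum_jf(\omega_j)^2$. For such polynomials,
\begin{equation}\label{nik}
\sup|f|\le Cd\,\|f\|_2,\qquad\sup|f'|\le Cd^3\|f\|_2 .
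\end{equation}
These are the inequalities of Nikolskii and Markov. They hold for the discrete norm because its square differs from $\int f^2d\omega$ by a relative amount $O(d^4/M)$.

Now replace the density by its channel averages. This changes the integral of $f$ by $O(d^3/M)\|f\|_2$. All these integrals are restored by adding one polynomial of degree $d$, whose norm is $O(d^3/M)$ and whose supremum is $O(d^4/M)=O(\ell^{-3})$. The resulting image $Y$ satisfies the stated bounds, and its data differ from those of the density by $O(\varepsilon^2)$.
\end{proof}

The continuum of $Y$ is distorted only over a range of order $1/n$, which costs little entropy. The next lemma uses this to show that MaxEnt puts at least as much entropy into the peak as $Y$ does.

\begin{lemma}\label{ent}
The mode and the mean are fits. For each small $\eta$, both satisfy
\begin{equation}\label{star}
\int_JS\ln S\,d\omega\le\int_JY\ln Y\,d\omega+o(1).
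\end{equation}
\end{lemma}
\begin{proof}
We have $|S|H(S)=\int S\ln S+|S|\ln[(b-a)/|S|]$. By Eq.~(\ref{lip}), on fits
\begin{equation}\label{H}
|S_*|\,H(S)=\int S\ln S\,d\omega+\text{const}+O(\ln n/n).
\end{equation}
We also use the elementary bound
\begin{equation}\label{mod}
|u\ln u-u'\ln u'|\le C\ln n\,(|u-u'|+1/n),
\end{equation}
valid for $u,u'\in[0,n^2]$. Note that $\chi^2(Y)\le2\chi^2(S_*)+o(1)$.

{\em The mode.} Comparing its weight with that of $Y$ shows that it is a fit, and that $H(S)\le H(Y)+o(1)$. Let $\varphi_j(u)=u\ln(u/w_j)-u+w_j\ge0$. Equation~(\ref{H}), and Eq.~(\ref{lip}) with $f=1+\ln w$, give
\[
\delta\omega\sum_j\varphi_j(S_j)\le\delta\omega\sum_j\varphi_j(Y_j)+o(1).
\]
The channels outside $J$ contribute a non-negative amount on the left. On the right they contribute $o(1)$, by Eqs.~(\ref{Y}) and (\ref{mod}). Inside $J$ the linear terms agree up to $o(1)$, by Eq.~(\ref{mass}). This proves Eq.~(\ref{star}).

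{\em The mean, step 1: restriction of the average.} Let $\mathcal F$ be the convex set of images with $\chi^2\le M^2$. For every $\alpha\le M$, a cube of side $\varepsilon^2$ around $Y$ has total weight at least $e^{-CM\ell}$. Since $\chi^2\ge|S|^2$ for $|S|\ge C$, the integral of $1+|S|$ against the weight outside $\mathcal F$ is at most $e^{-M^2/4}(CM)^M$. So we may restrict the average to $\mathcal F$, with an error $O(e^{-M})$ in total variation.

Let $\alpha_1=M/(8\ln M)$. Because $H\le\ln M$, doubling any $\alpha\le\alpha_1$ multiplies its marginal density by at least $2^{M/2-1}e^{-M/8}$. The range $\alpha\le\alpha_1$ therefore has probability at most $e^{-M/5}$, and may be discarded too. These errors are much smaller than $\varepsilon^2$, so the mean is a fit.

By convexity of $u\ln u$, it suffices to prove Eq.~(\ref{star}) at fixed $\alpha\in[\alpha_1,M]$, uniformly in $\alpha$. Let $\Omega$ be the law of $S$ on $\mathcal F$ at that $\alpha$, and $\bar S$ its mean.

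{\em Step 2: a product law.} Put $\kappa=\alpha\,\delta\omega/|S_*|$, so that $c/\ln n\le\kappa\le C$. Let
\[
Q_j(du)=z_j^{-1}e^{-\Phi_j(u)}du,\qquad\Phi_j(u)=\kappa u\ln u+t_ju,
\]
on $u>0$, with $t_j=t(\kappa,w_j)$ chosen so that $Q_j$ has mean $w_j$. The mean is strictly decreasing in $t$, with derivative equal to minus the variance. Thus $t(\kappa,w)$ is well defined, and it is continuous down to $\kappa=0$, where $t=1/w$. By compactness, $t$, $\partial t/\partial w$ and $\ln z_j$ are bounded, and the $Q_j$ have uniformly exponential tails.

By Eq.~(\ref{lip}), $\sum_jt_jS_j$ is constant on $\mathcal F$ up to $O(M/n)$. With Eq.~(\ref{H}), the density of $\Omega$ relative to $Q=\prod_jQ_j$ is proportional on $\mathcal F$ to $\exp[-\chi^2/2+O(M\ln n/n)]$. The relative entropy therefore obeys
\begin{equation}\label{KLup}
\mathrm{KL}(\Omega\|Q)\le-\ln I+O(M\ln n/n),
\end{equation}
where $I=\int_{\mathcal F}e^{-\chi^2/2}dQ$.

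Since $Q$ is a product, $\mathrm{KL}(\Omega\|Q)$ is at least the sum of the relative entropies of the marginals in $J$. A positive variable of mean $\bar S_j\le CM$ has differential entropy at most $1+\ln\bar S_j$. There are $O(Mn^{-5/4})$ channels in $J$, so Jensen's inequality gives
\begin{equation}\label{KLlow}
\mathrm{KL}(\Omega\|Q)\ge\sum_{j\in J}\Phi_j(\bar S_j)-O(M/n).
\end{equation}

{\em Step 3: a lower bound on $I$.} Let $X$ have law $Q$. Let $\Pi$ be the orthogonal projection of grid functions onto polynomials of degree $d$. Define
\begin{gather*}
u_j=(1-1/n)\min(1,Y_j/w_j),\quad\xi_j=u_j(X_j-w_j),\\
S=Y+\xi-(1-\varepsilon^2)\Pi\xi .
\end{gather*}
The affine map $X\mapsto S$ has Jacobian $\varepsilon^{2(d+1)}\prod_ju_j$. This is at least $e^{-CM/n}$, by Eq.~(\ref{Y}) and $Y_j\ge c$.

The $\xi_j$ are independent and centered, with bounded variance, so $\|\Pi\xi\|_2^2$ has mean $O(d/M)$. By Eq.~(\ref{nik}) and the exponential tails, the event
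\[
\max_j|(\Pi\xi)_j|\le C\ell^{-2},\qquad\max_jX_j\le C\ln n
\]
has probability at least $1/2$. On this event $S$ is positive, because $Y_j+\xi_j\ge Y_j/n$. Moreover $\Pi(S-Y)=\varepsilon^2\Pi\xi$, so $\|S-Y\|=O(\varepsilon^2\ln n)$. Hence $\chi^2(S)=O(M/n)$ and $S\in\mathcal F$.

On the same event, Eq.~(\ref{Y}) gives $\sum_{j\notin J}|S_j-X_j|=O(M\ln n/n)$, while $S_j=Y_j+O(\ln n)$ in $J$. By Eq.~(\ref{mod}),
\[
\sum_j[\Phi_j(S_j)-\Phi_j(X_j)]=\sum_{j\in J}\Phi_j(Y_j)+O(M\ln^2n/n).
\]
Changing variables from $S$ to $X$ in $I$, we find that $-\ln I$ is bounded above by the right side.

With Eqs.~(\ref{KLup}) and (\ref{KLlow}), this yields
\[
\sum_{j\in J}\Phi_j(\bar S_j)\le\sum_{j\in J}\Phi_j(Y_j)+O(M\ln^2n/n).
\]
Multiply by $\delta\omega/\kappa$. The error becomes $O(\ln^3n/n)$, and by Eq.~(\ref{mass}) the linear terms agree up to $O(n^{-1/2}\ln n)$. This proves Eq.~(\ref{star}).
\end{proof}

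\section{Results}\label{res}
All statements below are made under the assumptions of Sec.~\ref{model}, in either regime, with $\sigma$ given by Eq.~(\ref{main}). The first applies to any inversion scheme.

\begin{theorem}\label{T1}
Every fit satisfies $S(J)=Z+O(k^{-1/2})$ and
\begin{equation}\label{var}
\frac1Z\int_J(\omega-E)^2dS\le(1+o(1))\,\sigma^2 .
\end{equation}
If the ratio of the two sides tends to 1, then
\begin{equation}\label{comb}
S^\flat\to\sum_{p\ne0}m_p\delta_{x_p}
\end{equation}
against continuous functions of compact support in $x\neq0$.
\end{theorem}
\begin{proof}
The first claim is Eq.~(\ref{mass}). Let $v=v_0+24\pi$, which is the limit of $Zk^3\sigma^2/w_E$. By Eq.~(\ref{apriori}), every subsequence has a further subsequence along which $x^2S^\flat$ converges vaguely to a measure $\mu$, with $\int d\mu/(1+x^4)<\infty$.

Let $\phi(x)=6\,\mathsf j_1(x/2)=x+O(x^3)$. Its nonzero roots are the $x_p$, so Eq.~(\ref{quad}) gives $\int\phi^2dx=24\pi$. Apply Eq.~(\ref{master}) to the non-negative test function $\phi((1-\eta)x)^2$, and let $\eta\to0$. By Fatou's lemma,
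\begin{equation}\label{mu}
\int\frac{\phi(x)^2}{x^2}\,d\mu\le v,
\end{equation}
where the integrand equals 1 at the origin. Since $J$ shrinks to $x=0$,
\[
\limsup\int_Jx^2dS^\flat\le\mu(\{0\})\le v .
\]
This is Eq.~(\ref{var}).

If the bound is attained, then $\mu(\{0\})=v$, and Eq.~(\ref{mu}) forces the rest of $\mu$ onto the points $x_p$. To find the weights, let $f=\phi^2/(x-x_p)^2$ and apply Eq.~(\ref{master}) to $f((1-\eta)x)$. Because $f/x^2=O(x^{-6})$, Eq.~(\ref{apriori}) justifies the limit $\varepsilon\to0$, and dominated convergence the limit $\eta\to0$. We obtain
\[
\frac v2f''(0)+\frac{\mu(\{x_p\})}{x_p^2}f(x_p)=\frac{v_0}2f''(0)+\int f\,dx .
\]
By Eq.~(\ref{quad}), $\int f\,dx=12\pi f''(0)+m_pf(x_p)$. As $f(x_p)\ne0$, we get $\mu(\{x_p\})=m_px_p^2$. The limit does not depend on the subsequence, which proves Eq.~(\ref{comb}).
\end{proof}

So no regularization that fits the data can spread a $\delta$ peak over more than order $k^{-3/2}$. Our main result is that MaxEnt uses the whole of this allowance.

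\begin{theorem}\label{T2}
Let $S$ be the MaxEnt mode or mean. Then
\begin{equation}
\int_J|S-ZG_\sigma|\,d\omega\to0 .
\end{equation}
The bound (\ref{var}) is attained asymptotically, and Eq.~(\ref{comb}) holds.
\end{theorem}
\begin{proof}
Equations~(\ref{Y}) and (\ref{mod}) give
\[
\int_JY\ln Y\,d\omega=Z\ln\frac{Z}{\sqrt{2\pi e}\,\sigma_\eta}+o(1).
\]
Insert this in Eq.~(\ref{star}) and let $\eta\to0$, which replaces $\sigma_\eta$ by $\sigma$. Using Eq.~(\ref{mass}), we find
\begin{align*}
0&\le\int_J\Big[S\ln\frac S{ZG_\sigma}-S+ZG_\sigma\Big]d\omega\\
&\le\frac1{2\sigma^2}\int_J(\omega-E)^2S\,d\omega-\frac Z2+o(1).
\end{align*}
The second moments of an image and of its histogram differ by $O(1/M)=o(\sigma^2)$. By Eq.~(\ref{var}), the last line is therefore at most $o(1)$. It follows that the variance bound is attained and that the relative entropy tends to zero. Pinsker's inequality gives the convergence in $L^1$, and Theorem~\ref{T1} gives Eq.~(\ref{comb}).
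\end{proof}

In physical units, MaxEnt places spurious peaks at $E+2y_p/k$, the first pair being near $E\pm8.99/k$. They have widths $o(1/k)$ and weights asymptotic to $2\pi(1+y_p^{-2})w_E/k$. The weight left between them is $o(1/k)$, although the true continuum there is positive and locally flat. Better data move the spurious peaks toward the line and reduce their weight, but their contrast grows without bound. Averaging over images does not remove them.

Theorem~\ref{T2} also answers, asymptotically, the question about the required precision. In regime (B) with $a\ll E\ll b$, Eq.~(\ref{k}) reduces to $k\simeq2\ell/(\pi E)$. To reconstruct a $\delta$ peak with width $\sigma$ one then needs
\begin{equation}\label{need}
\ln\frac1\varepsilon\simeq E\left(\frac{3\pi^4w_E}{Z\sigma^2}\right)^{1/3}.
\end{equation}
Halving the width requires replacing $\varepsilon$ by about $\varepsilon^{1.59}$. The number of digits needed grows in proportion to $E$, and grows as the peak weakens relative to the continuum. The maxon is both higher in energy and weaker than the roton, so this trend agrees with the difficulty reported in Ref.~\onlinecite{kb}.

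The broadening can be avoided if one uses the fact that the spectrum is a single narrow line on a regular continuum. Treating the line as a separate component is an established idea \cite{sandvik,shao}. We give a version whose errors can be proved to be optimal.

Consider pairs $(\tilde\mu,\tilde w)$, where $\tilde w$ is a non-negative Lipschitz function and $\tilde\mu$ is a non-negative measure supported in some interval of length $2n^{-5/4}$. Among those with $\chi^2(\tilde\mu+\tilde w)\le M$, choose one that minimizes $\|\tilde w\|_\Lip$. A minimizer exists by compactness, and the problem is convex for each position of the interval. Let $\tilde Z$, $\tilde E$ and $\tilde s^2$ be the weight, mean and variance of $\tilde\mu$.

\begin{theorem}\label{T3}
This inversion satisfies
\begin{gather*}
\tilde Z-Z=O(k^{-2}),\qquad\tilde E-E=O(k^{-3}),\\
\tilde s^2-s^2=O(k^{-4}),\qquad\tilde w-w=O(k^{-1}),
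\end{gather*}
the last uniformly on compact subsets of $(a,b)$. For Gaussian errors with covariance $\mathbf C$, no method improves any of these orders uniformly over the spectra of our model with $(Z,E,w)$ in a neighborhood of given values, in the Lipschitz norm for $w$.
\end{theorem}
\begin{proof}
The pair $(ZP,w)$ is admissible, so $f=\tilde w-w$ has bounded Lipschitz norm. The density $f^\flat$ thus has Lipschitz constant $O(1/n)$. By Eq.~(\ref{mass}), the support of $\tilde\mu$ meets $J$. With $\Delta=\tilde\mu-ZP$, the measure $\Delta^\flat$ has total variation $O(n)$ and is supported where $x=O(n^{-1/4})$.

For $0\le p\le7$ choose a Schwartz function $g_p=x^p+O(x^8)$ with Fourier transform supported in $1/4\le|t|\le1/2$. This is possible because the powers of $t$ are linearly independent on that set. Since $\int g_p\,dx=0$, we have $\int g_pf^\flat dx=O(1/n)$. Equation~(\ref{test}) then gives
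\begin{equation}\label{mom}
\int x^p\,d\Delta^\flat=O(1/n),\qquad0\le p\le7.
\end{equation}
For $p=0,1,2$, expand $(\omega-E)^p/r$ in powers of $x/n$ through third order. The series starts at order $p$, and the remainder is $O(n^{-5})$. Hence $\int(\omega-E)^pd\Delta=O(n^{-2-p})$, which proves the first three bounds.

Next take a Schwartz test function $g$ of unit integral, and use $g(x-x_0)$ in Eq.~(\ref{test}). By Eq.~(\ref{mom}) and Taylor's formula, $\Delta^\flat$ contributes $O(1/n)$. The continuum contributes $f^\flat(x_0)+O(1/n)$. This proves the fourth bound.

For optimality, take $P=\delta_E$ and a small constant $c$. Let $D$ be one of
\begin{gather*}
cn^{-2}\delta_E,\qquad Z(\delta_{E+cn^{-3}}-\delta_E),\\
\tfrac12Z(\delta_{E+cn^{-2}}+\delta_{E-cn^{-2}}-2\delta_E).
\end{gather*}
In each case Lemma~\ref{comp} applies with $\lambda=O(c/n)$. So $S_*+D-R$ belongs to the model, with a continuum within $O(c)$ of $w$ in Lipschitz norm. The three choices change $Z$, $E$ and $s^2$ by amounts of order $n^{-2}$, $n^{-3}$ and $n^{-4}$ respectively. The first also changes $w(E)$ by order $1/n$, because $\psi(0)>0$.

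The exact data change by $O(\varepsilon^{1+\gamma})$. The Gaussian laws of the two data sets therefore have total variation distance tending to zero. Any estimate then errs by at least half the separation, for one of the two spectra, with probability at least $1/2-o(1)$.
\end{proof}

For a $\delta$ peak, this inversion returns a width $O(k^{-2})$, against order $k^{-3/2}$ for MaxEnt. Its continuum converges uniformly near the line, so it has no spurious peaks.

\section{Conclusions}\label{conc}
We have turned the numerical observation of Ref.~\onlinecite{kb} into an asymptotically exact law, valid for the averaging procedure used there and for the usual maximization. MaxEnt does resolve a sharp line far below the linear resolution of the data. The line comes out Gaussian, with excess variance $24\pi w(E)/(Zk^3)$, which is the largest excess compatible with the data. Reaching that limit forces the neighboring continuum into a comb of spurious peaks. Both effects come from the choice of regularization, since the inversion of Theorem~\ref{T3} avoids them with the same data, at the price of assuming a single narrow line.

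The scope of these statements should be kept in mind. They are asymptotic in $\ln(1/\varepsilon)$, and we have not estimated how fast Theorem~\ref{T2} sets in. The data of Ref.~\onlinecite{kb} have $\ln(1/\varepsilon)\approx8$ and a much coarser grid than we assume, so for them Eq.~(\ref{need}) indicates a trend only. We also assume that the continuum is positive throughout the window, including under the line, and that the line has no long tails. A pole separated from the continuum by a gap, or lying at its edge, is not covered.

\end{document}
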